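\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\Br}{\mathrm{Br}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\intconv}{intconv}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Rigidity and flexibility at $BV$ regularity]{Rigidity and Flexibility of the Hexagonal-to-Rhombic Phase Transformation at $BV$ Regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We locate the transition between rigidity and flexibility for the geometrically linearized hexagonal-to-rhombic phase transformation. For every affine boundary datum in the interior of the convex hull of the wells, we construct exactly stress-free displacements whose gradient has locally bounded variation. We also prove that, in a simply connected domain, no such displacement is Lipschitz continuous. At $BV$ regularity the transition is therefore decided by the boundedness of the infinitesimal rotation. The construction yields the sharp energy scaling $\eps|\log\eps|$ for all these data. It also shows that $BV$ rigidity fails for frame-indifferent planar problems with austenite and three variants of martensite.
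\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

How regular can an exactly stress-free microstructure in a shape-memory alloy be? In the geometrically linearized theory, a displacement is stress-free if its strain takes values in a finite set of wells, one for each variant of martensite \cite{B}. Convex integration provides many such displacements \cite{DaM,MS}, but it gives little control of their interfaces. Since interfaces carry energy, it is natural to regard as physical only those solutions whose strain has bounded variation. In the two-well problem this criterion leaves nothing but laminates \cite{DM}.

We examine the criterion for the model problem of R\"uland, Zillinger and Zwicknagl \cite{RZZ16}, the \emph{hexagonal-to-rhombic} transformation. Its wells are $K=\{E_0,E_1,E_2\}$, where
\[
E_j:=\begin{pmatrix}\cos\frac{2\pi j}{3}&\sin\frac{2\pi j}{3}\\[2pt] \sin\frac{2\pi j}{3}&-\cos\frac{2\pi j}{3}\end{pmatrix},\qquad j\in\Z .
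\]
Write $e(M):=\frac12(M+M^T)$. Given a bounded Lipschitz domain $\Omega\subset\R^2$ and $M\in\R^{2\times2}$, we look for $u\in W^{1,1}_{loc}(\R^2;\R^2)$ with
\begin{equation}\label{eq:incl}
e(\nabla u)\in K\ \text{ a.e. in }\Omega,\qquad u(x)=Mx\ \text{ in }\R^2\setminus\Omega .
\end{equation}
We always assume that $e(M)$ lies in the relative interior $\intconv(K)$ of the triangle spanned by the wells.

It is shown in \cite{RZZ16} that \eqref{eq:incl} has Lipschitz solutions with $\nabla u\in W^{s,p}$ if $sp$ is small. For the single value $e(M)=0$, a self-similar star in a triangle is a solution with $BV$ gradient. This leaves two questions.
\begin{itemize}
\item[(Q1)] Is the star an accident of symmetry, or do solutions with locally finite surface energy exist for other boundary data?
\item[(Q2)] Is there any regularity class in which \eqref{eq:incl} is rigid, and where does the transition occur?
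\end{itemize}

\subsection{Main results}
Let $d(x):=\dist(x,\R^2\setminus\Omega)$. Matrices are measured in the spectral norm. The answer to (Q1) is that no symmetry of the datum is needed.

\begin{thm}[Flexibility]\label{thm:flex}
Let $\Omega$ be a bounded Lipschitz domain, let $e(M)\in\intconv(K)$ and $\eta>0$. Then \eqref{eq:incl} has a solution $u$ with
\[
\nabla u\in BV_{loc}(\Omega),\qquad \exp|\nabla u|\in L^1(\Omega),\qquad |u(x)-Mx|\le\min\{\eta,Cd(x)\},
\]
and
\begin{equation}\label{eq:log}
|D\nabla u|(\{d>\delta\})\le C|\log\delta|\qquad\text{for all }\delta\in(0,\tfrac12).
\end{equation}
\end{thm}

These solutions have logarithmic singularities in the skew part of the gradient, and their surface energy may diverge at $\p\Omega$. Our second result shows that the first feature is unavoidable, and that for almost all data so is the second.

\begin{thm}[Rigidity]\label{thm:rig}
Let $\Omega$ be a bounded Lipschitz domain and let $e(M)\in\intconv(K)$.
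\begin{itemize}
\item[(i)] If $\Omega$ is simply connected, then \eqref{eq:incl} has no solution with $\nabla u\in L^\infty(\Omega)$ and $e(\nabla u)\in BV_{loc}(\Omega)$.
\item[(ii)] If \eqref{eq:incl} has a solution with $e(\nabla u)\in BV(\Omega)$, then $e(M)$ is equidistant from two wells or has distance $\sqrt3/2$ from one of them.
\end{itemize}
\end{thm}

Together the two theorems answer (Q2). Among Lipschitz maps, the class used in \cite{RZZ16}, the problem is rigid at $BV_{loc}$ regularity. Once the rotation is allowed to be merely exponentially integrable, it is flexible at the same regularity. The exceptional set in (ii) consists of three segments and three circular arcs. We do not decide which of its points other than $0$ admit solutions in $BV(\Omega)$.

Theorem \ref{thm:flex} also determines the scaling of the singularly perturbed problem
\[
\mathcal E_\eps(M):=\inf\Big\{\int_\Omega\dist^2(e(\nabla u),K)\,dx+\eps|D\nabla u|(\Omega):\ u=Mx\text{ on }\p\Omega\Big\}.
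\]

\begin{thm}[Scaling]\label{thm:scal}
Let $\Omega$ be a bounded $C^3$ domain and let $e(M)\in\intconv(K)$. There are $c,C>0$ such that
\[
c\,\eps|\log\eps|\le\mathcal E_\eps(M)\le C\eps|\log\eps|\qquad\text{for all }\eps\in(0,\tfrac12).
\]
\end{thm}

The lower bound, and the upper bound for $M=0$, are due to Ginster, R\"uland, Tribuzio and Zwicknagl \cite{GRTZ}. The new part is the upper bound for all other data.

Our construction does not depend on the linearization. At the transformation temperature, where austenite is stress-free as well, it applies to the frame-indifferent theory and gives bounded gradients.

\begin{thm}[A geometrically nonlinear problem]\label{thm:nl}
Let $U_1,U_2,U_3$ be distinct, symmetric, positive definite $2\times2$ matrices with the same eigenvalues and with determinant one. There is a non-empty, relatively open set $\mathcal O\subset SL(2)$ with the following property. For every $M\in\mathcal O$ and every bounded open $\Omega\subset\R^2$ there is a Lipschitz map $y$ with
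\[
\nabla y\in SO(2)\cup\bigcup_{k=1}^3SO(2)U_k\ \text{ a.e. in }\Omega,\qquad y(x)=Mx\ \text{ in }\R^2\setminus\Omega,
\]
which is affine on the cells of a locally finite polygonal partition of $\Omega$.
\end{thm}

\subsection{Literature and context}
Rigidity under a $BV$ assumption was proved for two wells by Dolzmann and M\"uller \cite{DM} and for the cubic-to-tetragonal transformation by Kirchheim \cite{K}. R\"uland \cite{R16} treated piecewise affine solutions for the cubic-to-orthorhombic transformation. On the flexible side, the exponent of \cite{RZZ16} was made independent of $M$ in \cite{RZZ18}, and the method was carried over to the nonlinear two-well problem in \cite{DPR}. These works reach $W^{s,p}$ for $sp$ below some constant $\theta_0<1$. It is pointed out in \cite{RZZ18} that no rigidity result was known for the hexagonal-to-rhombic transformation.

To our knowledge, the non-trivial $BV$ solutions previously known for martensitic Dirichlet problems all require highly symmetric data. The star and its relatives appear in \cite{C,P,CPL,RZZ16,CKZ,CDPRZZ}. For the inclusion $\nabla u\in O(2)$, whose two wells have opposite orientation, Dacorogna, Marcellini and Paolini \cite{DMP} built origami solutions which refine only towards the boundary. Theorem \ref{thm:nl} shows that the same behaviour occurs for orientation-preserving wells.

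Several of our tools come from other fields. The tilings in Section \ref{sec:five} combine a planar graph with its reciprocal figure in the sense of Maxwell. In the convex case they are the inflated honeycombs of Knutson, Tao and Woodward \cite{KT,KTW}. Reciprocal figures of saddle type were studied in \cite{ORS}. The functions $a,b$ in Section \ref{sec:rig} are discrete analogues of Hencky's invariants of a slip-line field \cite{H}, and the entropies used there imitate the kinetic formulation of the $p$-system \cite{LPT}.

\subsection{Main ideas}
Convex integration modifies a map again and again in the same region, and each modification multiplies the surface energy. We construct the whole microstructure at once instead.
\begin{itemize}
\item[(i)] \emph{A flexible periodic pattern.} Suppose that two matrices have three common rank-one neighbours. Then each piecewise affine function on a triangular lattice which satisfies a few local inequalities generates an exact solution with these five gradients. The inequalities leave enough room to halve the mesh size across a layer of bounded width. The pattern can therefore be refined towards $\p\Omega$ while staying locally finite.
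\item[(ii)] \emph{Austenite as an auxiliary phase.} The three wells do not contain such a configuration, but the wells together with the zero strain do. The zero strain occupies parallelograms, which can be filled with stars at a cost comparable to their perimeter.
\item[(iii)] \emph{Hidden conservation laws.} Every $BV_{loc}$ solution carries a second gradient field $\nabla\Phi$, with values in $SL(2)$. If the rotation is bounded, then $\Phi$ is quasiregular. We show that interfaces can end only at branch points of $\Phi$, and that branch points stay away from almost every boundary point in a nontangential sense. This excludes refinement towards the boundary.
\end{itemize}

\subsection{Organization of the article}
Section \ref{sec:pre} collects the matrix space geometry and recalls the star. Section \ref{sec:five} contains the construction for five gradients. Theorems \ref{thm:flex}, \ref{thm:scal} and \ref{thm:nl} are derived from it in Section \ref{sec:quant}. Section \ref{sec:rig} proves Theorem \ref{thm:rig} and is independent of Sections \ref{sec:five} and \ref{sec:quant}.

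\section{Preliminaries}\label{sec:pre}

We denote the rotation by the angle $\theta$ by $R_\theta$, and set
\[
p^\perp:=R_{\pi/2}p,\qquad p\times q:=p^\perp\cdot q,\qquad \mu:=2+\sqrt3=\cot\tfrac{\pi}{12}.
\]
Note that $\mu+\mu^{-1}=4$. For the standard theory of $BV$ functions we refer to \cite{AFP}.

\subsection{Matrix space geometry}
The substitution $v(x):=R_{\pi/4}u(R_{\pi/4}x)$ leaves trace-free symmetric gradients unchanged and turns skew matrices into multiples of the identity $I$. After rotating $\Omega$, problem \eqref{eq:incl} becomes
\begin{equation}\label{eq:v}
\nabla v\in K+\R I\ \text{ a.e. in }\Omega,\qquad v(x)=Nx\ \text{ in }\R^2\setminus\Omega,
\end{equation}
where $N=e(M)+\omega_NI$. The value of $\omega_N$ is irrelevant, since we may add multiples of $x$ to $v$. Rotating the coordinates by $\pi/3$ permutes the wells cyclically. The wells span an equilateral triangle of side length $\sqrt3$, and
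\begin{equation}\label{eq:det}
\det(E+\omega I)=\omega^2-|E|^2\qquad\text{for trace-free symmetric }E .
\end{equation}

A \emph{state} is a pair $(j,t)\in(\Z/6\Z)\times\Z$ with $j\equiv t\pmod 2$. We associate with it the matrices
\[
G(j,t):=E_j+\sqrt3\,t\,I,\qquad F(j,t):=\diag(\mu^t,\mu^{-t})\,R_{-\pi j/3}\in SL(2).
\]
The map $G$ is a bijection from the states onto $K+\sqrt3\,\Z I$.

\begin{lem}\label{lem:geo}
\begin{itemize}
\item[(i)] The matrices $E_i+\omega I$ and $E_j+\omega'I$ are rank-one connected if and only if $E_i\ne E_j$ and $|\omega-\omega'|=\sqrt3$. Thus the rank-one connected pairs of states are $(j,t)$, $(j+\sigma,t+1)$ with $\sigma=\pm1$.
\item[(ii)] For such a pair, $\tau:=R_{\pi j/3-\sigma\pi/12}\,e_1$ spans the kernel of $G(j+\sigma,t+1)-G(j,t)$, and
\begin{equation}\label{eq:F}
F(j,t)\tau=F(j+\sigma,t+1)\tau=\mu^t\cos\tfrac\pi{12}\,\big(1,-\sigma\mu^{-2t-1}\big).
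\end{equation}
\item[(iii)] The symmetric matrices which are rank-one connected to both $E_1$ and $E_2$ are
\[
S(r):=\tfrac12\diag\big(\sqrt3\,r-1,\ \sqrt3/r+1\big),\qquad r\neq0 .
\]
The kernel of $S(r)-E_1$ is spanned by $(1,r)$, and that of $S(r)-E_2$ by $(1,-r)$. Moreover,
\[
S(\sqrt3)=I,\qquad S(\mu)=E_0+\sqrt3I,\qquad S(-1/\mu)=E_0-\sqrt3I .
\]
\end{itemize}
\end{lem}

\begin{proof}
Part (i) follows from \eqref{eq:det}. In (ii) we may assume $j\equiv0\pmod 3$ for the first claim, by a rotation. The first row of the difference is then $\frac{\sqrt3}2(\mu^{-1},\sigma)$, which is orthogonal to $\tau$. For \eqref{eq:F} note that $R_{-\pi j/3}\tau=(\cos\frac\pi{12},-\sigma\sin\frac\pi{12})$ and $R_{-\pi(j+\sigma)/3}\tau=(\sin\frac\pi{12},-\sigma\cos\frac\pi{12})$. In (iii) the two equations $\det(S-E_1)=\det(S-E_2)=0$ say that $S_{12}=0$ and $(S_{11}+\frac12)(S_{22}-\frac12)=\frac34$. The rest follows by substitution.
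\end{proof}

\subsection{Filling parallelograms with stars}
The first step of the next proof is the known star construction, see \cite[Appendix]{RZZ16} and \cite{P,CPL}.

\begin{lem}\label{lem:star}
Let $\Pi$ be a parallelogram with sides parallel to $(1,\pm\sqrt3)$. There is $f\in W^{1,1}(\R^2;\R^2)$, vanishing outside $\Pi$, such that $I+\nabla f\in K+\R I$ a.e. in $\Pi$ and, with a universal constant $C$,
\[
\|f\|_{L^\infty}+|D\nabla f|(\R^2)\le C\Per(\Pi),\qquad\int_\Pi\exp|\nabla f|\,dx\le C|\Pi| .
\]
\end{lem}

\begin{proof}
\emph{Step 1: Triangles.} Let $\Delta$ have the vertices $(0,2)$ and $(\pm\sqrt3,-1)$, and let $\Delta':=-\Delta/\mu$. Set $f_0:=0$ outside $\Delta$ and $f_0(x):=\sqrt3\,x$ on $\Delta'$. Interpolate affinely on the six triangles of $\Delta\setminus\Delta'$ spanned by a side of one triangle and the nearest vertex of the other. On the triangle with vertices $(\pm\sqrt3,-1)$, $(0,-2/\mu)$ one finds $I+\nabla f_0=E_0$. On the triangle with vertices $(\pm\sqrt3,1)/\mu$, $(0,2)$ one finds $I+\nabla f_0=E_0+\sqrt3I$. The remaining four follow by rotation. Define
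\[
f(x):=\sum_{n\ge0}(-\mu)^{-n}f_0\big((-\mu)^nx\big).
\]
On $(-\mu)^{-n}(\Delta\setminus\Delta')$ we have $I+\nabla f\in K+\sqrt3\{n,n+1\}I$. Since $1<\mu$ and $e^{\sqrt3}<\mu^2$, the asserted bounds hold for $\Delta$. By translation and scaling with a positive or negative factor, they hold for every equilateral triangle with a horizontal side.

\emph{Step 2: Parallelograms.} Run the Euclidean algorithm on $\Pi$, that is, repeatedly cut off a rhombus whose side is the shorter side of what remains. Each cut lowers the sum of the two side lengths by the side of the rhombus. Hence the rhombi exhaust $\Pi$ up to a null set, and the sum of their sides is at most $\Per(\Pi)$. Each rhombus consists of two triangles as in Step 1, and we add the corresponding functions.
\end{proof}

\section{The Five-Gradient Construction}\label{sec:five}

In this section we solve a differential inclusion with five gradients by locally finite piecewise affine maps. Section \ref{sec:infl} translates the problem into inequalities for a lattice function. Section \ref{sec:ref} shows how to halve the mesh size, and Section \ref{sec:ex} combines all scales.

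\begin{defi}\label{def:conf}
A \emph{configuration} consists of matrices $H,T,S_1,S_2,S_3,Z\in\R^{2\times2}$ and vectors $p_1,p_2,p_3$ with $p_1+p_2+p_3=0$ and $p_1\times p_2=1$, subject to the following conditions. With $q_k:=Zp_k$ and $\sigma_k:=p_k\times q_k$ we require
\[
S_kp_k=Tp_k,\qquad S_kq_k=Hq_k\qquad(k=1,2,3),
\]
and one of the alternatives
\begin{itemize}
\item[(C)] $\det Z>0$ and $\sigma_1,\sigma_2,\sigma_3>0$ (convex type),
\item[(S)] $\det Z<0$ and $\sigma_1,\sigma_2>0>\sigma_3$ (saddle type).
\end{itemize}
A \emph{weight} is a vector $\gamma\in\R^3$ with $\beta_k:=\gamma_k\sigma_k>0$ for $k=1,2,3$. In case (S) we also require $\gamma_3<-\max\{\gamma_1,\gamma_2\}$.
\end{defi}

Fix a configuration and a weight, and define
\[
Q(w):=\tfrac12\sum_k\gamma_k(p_k\times w)^2,\qquad Lw:=ZR_{-\pi/2}\nabla Q(w)=\sum_k\gamma_k(p_k\times w)q_k .
\]
In both cases
\[
\beta_0:=\det L=(\gamma_1\gamma_2+\gamma_2\gamma_3+\gamma_3\gamma_1)\det Z>0,
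\]
and $\det(I+L)=1+\beta_0+\beta_1+\beta_2+\beta_3$. Let $\pi_k$ be the projection onto $p_k$ along $q_k$. Then $S_k=H+(T-H)\pi_k$ and $L=\sum_k\beta_k(I-\pi_k)$, so the adjugate of $L$ is $\sum_k\beta_k\pi_k$. Consequently
\begin{equation}\label{eq:N}
N:=H+(T-H)(I+L)^{-1}=\frac{T+\beta_0H+\beta_1S_1+\beta_2S_2+\beta_3S_3}{1+\beta_0+\beta_1+\beta_2+\beta_3}.
\end{equation}
All constants in this section depend only on the configuration and the weight.

\begin{prop}\label{prop:five}
Let $\Omega\subset\R^2$ be bounded and open, let $h_0>0$ and $\rho:=\min\{h_0,d\}$. There are a Lipschitz map $v:\R^2\to\R^2$ and a locally finite partition of $\Omega$ into polygonal cells such that:
\begin{itemize}
\item[(i)] $|v(x)-Nx|\le C\rho(x)$ for all $x\in\R^2$.
\item[(ii)] On each cell $v$ is affine with gradient $H$, $T$ or $S_k$. The cells with gradient $S_k$ are parallelograms with sides parallel to $p_k$ and $q_k$.
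\item[(iii)] For $x\in\Omega$, the cells which meet $B_{\rho(x)/2}(x)$ have total perimeter at most $C\rho(x)$.
\end{itemize}
\end{prop}

\subsection{Inflating a lattice function}\label{sec:infl}
Let $\mathcal T_h$ be the triangulation with vertex set $h(\Z p_1+\Z p_2)$ and with edges parallel to $p_1,p_2,p_3$. An edge parallel to $p_k$ has \emph{type} $k$. An \emph{$h$-function} is a continuous function $g$ which is affine on each triangle of $\mathcal T_h$. We write $Q_h$ for the $h$-function which interpolates $Q$.

The \emph{bend} $c_e$ of $g$ at an edge $e$ is the sum of the values at the two vertices opposite to $e$, minus the sum of the values at the ends of $e$. At a vertex $w$ we set
\[
\delta_kg(w):=g(w+hp_k)+g(w-hp_k)-2g(w).
\]
We call $g$ \emph{admissible} if
\begin{itemize}
\item[(A1)] $\sigma_kc_e\ge0$ for every edge $e$ of type $k$,
\item[(A2)] in case (S), $\min\{\delta_1g,\delta_2g\}\le0$ at every vertex.
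\end{itemize}
The function $Q_h$ is admissible, since its bends are $h^2\gamma_k$ and $\delta_1Q_h=h^2(\gamma_2+\gamma_3)$.

For a triangle $\Delta$ let $z_\Delta:=ZR_{-\pi/2}\nabla g|_\Delta$. Consider an edge $e$ from $w$ to $w'=w+hr$, where $r\in\{\pm p_k\}$. Let $\Delta^-$ and $\Delta^+$ be the triangles to its right and to its left. The gradient of $g$ jumps by $h^{-1}c_er^\perp$ across $e$, so
\begin{equation}\label{eq:jump}
z_{\Delta^+}-z_{\Delta^-}=h^{-1}c_eZr .
\end{equation}
We attach a closed polygonal \emph{loop} in $\R^2\times\R^2$ to every triangle, edge and vertex:
\begin{itemize}
\item to $\Delta$, with vertices $w_1,w_2,w_3$ in counterclockwise order, the loop through the points $(w_i,z_\Delta)$;
\item to $e$, the loop through $(w,z_{\Delta^-})$, $(w',z_{\Delta^-})$, $(w',z_{\Delta^+})$, $(w,z_{\Delta^+})$;
\item to $w$, with adjacent triangles $\Delta_1,\dots,\Delta_6$ in counterclockwise order, the loop through the points $(w,z_{\Delta_i})$.
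\end{itemize}
Every side occurs in two loops, with opposite orientations. For a loop $\lambda$ let $n_\lambda$ be the winding number of its image under $(w,z)\mapsto x=w+z$. By Definition \ref{def:conf} and \eqref{eq:jump}, there is an affine map $v_\lambda$ with
\[
v_\lambda(w+z)=Tw+Hz\quad\text{along }\lambda .
\]
Its gradient is $T$ for a triangle, $S_k$ for an edge of type $k$, and $H$ for a vertex.

\begin{lem}\label{lem:infl}
Let $g$ be an admissible $h$-function which equals $Q_h$ outside a bounded set. Then the \emph{cells} $\{n_\lambda=1\}$ partition $\R^2$ up to a null set, and the map $v$ which equals $v_\lambda$ on $\{n_\lambda=1\}$ is Lipschitz. On the cell of $\lambda$,
\begin{equation}\label{eq:close}
|v(x)-Nx|\le C\max_{(w,z)\in\lambda}|z-Lw| .
\end{equation}
\end{lem}

\begin{proof}
\emph{Step 1: $n_\lambda\ge0$.} This is clear for triangles. For edges it follows from \eqref{eq:jump} and (A1). For a vertex, consider the closed polygon with the sides $c_er$, where $r$ runs through
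\[
p_1,\ -p_3,\ p_2,\ -p_1,\ p_3,\ -p_2
\]
and $e$ is the edge leaving the vertex in direction $r$. Up to translation, the image of $\lambda$ is obtained from this polygon by applying $h^{-1}Z$. In case (C) the polygon is convex and positively oriented, possibly degenerate, and we are done.

In case (S) we have to show that its winding number is non-positive. Write the six bends as $a_1,-a_3',a_2,a_1',-a_3,a_2'$, with all $a_i,a_i'\ge0$. Then
\[
\delta_1:=\delta_1g=a_2-a_3'=a_2'-a_3,\qquad\delta_2:=\delta_2g=a_1-a_3'=a_1'-a_3 .
\]
In the basis $p_1,p_2$ the vertices of the polygon are
\[
(0,0),\quad(a_1,0),\quad(\delta_2,-a_3'),\quad(\delta_2,\delta_1),\quad(-a_3,\delta_1),\quad(0,a_2').
\]
Apart from its vertical sides, it runs to the right along the graph of $f_+$ over $[-a_3,a_1]$ and returns along the graph of $f_-$, where
\[
f_+(s)=\begin{cases}s+a_2',&s<0,\\0,&s>0,\end{cases}\qquad f_-(s)=\begin{cases}\delta_1,&s<\delta_2,\\s-a_1,&s>\delta_2.\end{cases}
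\]
The inequality $f_+\ge f_-$ is immediate unless $0<s<\delta_2$. In that case it reads $\delta_1\le0$ and follows from (A2). So the winding number is $0$ or $-1$.

\emph{Step 2: Gluing.} The family of loops is locally finite. For a test function $\varphi$, Green's formula expresses $\int n_\lambda\p_i\varphi$ and $\int n_\lambda\p_i(v_\lambda\varphi)$ as line integrals along $\lambda$. These cancel in the sum over $\lambda$. Hence $\sum n_\lambda$ is constant, and the distributional gradient of $\sum n_\lambda v_\lambda$ is $\sum n_\lambda\nabla v_\lambda$.

To identify the constant, note that far away the pattern is periodic, with a period cell of area $h^2\det(I+L)$. One period contains two triangles, three edges and one vertex. Their loops enclose the signed areas $h^2$, $h^2(\beta_1+\beta_2+\beta_3)$ and $h^2\beta_0$, respectively. Thus $\sum n_\lambda=1$, and with Step 1 the first two claims follow.

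Finally, $Tw+Hz-N(w+z)=(H-N)(z-Lw)$ by \eqref{eq:N}. A cell lies in the convex hull of the image of its loop, so this gives \eqref{eq:close}.
\end{proof}

\begin{rmk}\label{rmk:sub}
An admissible $h$-function is also admissible as an $h/2$-function. Indeed, old bends and old values of $\delta_kg$ are halved, and the new edges have bend zero. At the midpoint of an edge of type $k\in\{1,2\}$ we have $\delta_kg=0$. In case (S), at the midpoint of an edge of type $3$ we have $\delta_1g\le0$. The cells are merely subdivided, and $v$ does not change.
\end{rmk}

\subsection{Halving the mesh size}\label{sec:ref}
A plain cut-off between $Q_h$ and $Q_{h/2}$ need not be admissible, because $Q_h$ satisfies some of the fine inequalities with equality. We first open the new edges by small local perturbations, and only then interpolate.

\begin{lem}\label{lem:ref}
Let $\kappa$ be sufficiently large, let $h>0$, and let $\tilde d:\R^2\to\R$ be $1$-Lipschitz. There is an admissible $h/2$-function $g^h$ with
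\[
g^h=Q_{h/2}\ \text{ on }\{\tilde d\le\tfrac{11}2\kappa h\},\qquad g^h=Q_h\ \text{ on }\{\tilde d\ge9\kappa h\},
\]
and $|\nabla g^h-\nabla Q|\le Ch$, where $C$ does not depend on $\kappa$.
\end{lem}

\begin{proof}
By scaling let $h=1$. We keep the values of $Q$ at the vertices of $\mathcal T_1$. At the midpoint $w_e$ of an edge $e$ of $\mathcal T_1$ we prescribe the value $Q_1(w_e)+m_e$. The choice $m_e=0$ gives $Q_1$. The choice $m_e=\bar m_k:=-Q(p_k)/4$ for $e$ of type $k$ gives $Q_{1/2}$.

Let $\iota$ be the indicator function of $\{\tilde d\le8\kappa\}$ and let $\theta_e:=\min\{1,(7-\tilde d(w_e)/\kappa)_+\}$. For an edge $e=[w,w']$ of type $k$ put
\[
\ell_e:=\begin{cases}-\frac12(\iota(w)+\iota(w'))&\text{in case (C)},\\-\iota(w_e)&\text{in case (S), if }k=3,\\0&\text{in case (S), if }k\ne3,\end{cases}
\]
and, with a small $\eps>0$,
\[
m_e:=\theta_e\bar m_k+(1-\theta_e)\,\eps\,\ell_e .
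\]
For large $\kappa$ all claims except admissibility are clear. There are three groups of inequalities to check.

\emph{Inequalities that are strict for $Q_1$.} Consider the quantities $\sgn(\sigma_k)c_e$ for the halves $e$ of old edges. In case (S), consider also $-\delta_1g$ at old vertices and at midpoints of edges of type $3$. Each of them is an affine function of a few neighbouring $m_e$, and it is positive both for $Q_1$ and for $Q_{1/2}$. On these neighbouring edges $m_e=\theta\bar m_k+O(\eps+1/\kappa)$ with a common $\theta\in[0,1]$. So these quantities are positive if $\eps$ and $1/\kappa$ are small.

\emph{New edges.} Take an old triangle with sides $e_1,e_2,e_3$ of types $1,2,3$. Its midline of type $k$ has the bend $m_{e_k}-m_{e_i}-m_{e_l}$, where $\{i,k,l\}=\{1,2,3\}$. The definition of $\ell$ gives
\[
\sgn(\sigma_k)(\ell_{e_k}-\ell_{e_i}-\ell_{e_l})=\iota(w).
\]
Here $w$ is the vertex opposite to $e_k$ in case (C), and $w=w_{e_3}$ in case (S). This proves (A1) if $\theta$ vanishes on all three sides. Otherwise $\iota=1$ on the triangle. With $\theta:=\theta_{e_k}$, the bend multiplied by $\sgn(\sigma_k)$ then equals
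\[
\theta|\gamma_k|/4+(1-\theta)\eps+O(1/\kappa).
\]
This is positive if $\kappa$ is chosen large after $\eps$ has been fixed.

\emph{Midpoints of edges of type $k\in\{1,2\}$ in case (S).} Here $\delta_kg=-2m_e=\theta_eQ(p_k)/2$. This is non-positive, because $2Q(p_1)=\gamma_2+\gamma_3$ and $2Q(p_2)=\gamma_1+\gamma_3$ are negative.
\end{proof}

\subsection{Proof of Proposition \ref{prop:five}}\label{sec:ex}
Let $\tilde d(w)$ be the distance from $w$ to the complement of $(I+L)^{-1}\Omega$, and let $h_i:=2^{-i}h_0$. For $n\ge1$ define
\[
g_n:=\begin{cases}g^{h_0}&\text{on }\{\tilde d\ge5\kappa h_0\},\\g^{h_i}&\text{on }\{5\kappa h_i\le\tilde d\le10\kappa h_i\},\quad0<i<n,\\Q_{h_n}&\text{on }\{\tilde d\le10\kappa h_n\}.\end{cases}
\]
The two definitions adjacent to $\{\tilde d=5\kappa h_i\}$ both equal $Q_{h_{i+1}}$ on $\{|\tilde d-5\kappa h_i|\le\kappa h_i/2\}$. Admissibility is a local condition. By Remark \ref{rmk:sub}, $g_n$ is therefore an admissible $h_n$-function. Let $v_n$ be the map given by Lemma \ref{lem:infl}.

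In the zone with index $i<n$ we may use the cells of $\mathcal T_{h_{i+1}}$, again by Remark \ref{rmk:sub}. Where two zones meet, cells are nested or non-overlapping, and we keep the maximal ones. Along a loop of zone $i$ we have $|z-Lw|\le Ch_i$. Its cell therefore has perimeter at most $Ch_i$ and lies within distance $Ch_i$ of $(I+L)w$. These constants do not depend on $\kappa$, whereas $\tilde d\ge5\kappa h_i$ in the zone. We now fix $\kappa$ so large that, as a consequence, the cell lies in $\Omega$ and $\rho$ is comparable to $h_i$ on it. The cells of the last zone lie in $\{d\le Ch_n\}$.

It follows from \eqref{eq:close} that $|v_n-Nx|\le C\max\{h_n,\rho\}$. On every compact subset of $\Omega$ the maps $v_n$ and their cells are independent of $n$ for large $n$. Hence the uniformly Lipschitz maps $v_n$ converge to a map $v$ with (i) and (ii). A ball $B_{\rho(x)/2}(x)$ meets only cells with $h_i$ comparable to $\rho(x)$. These come from a region of diameter at most $C\rho(x)$ in the $w$-plane, so their number is bounded. This proves (iii).\qed

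\section{Quantitative Analysis}\label{sec:quant}

We now apply Proposition \ref{prop:five}. For the hexagonal-to-rhombic transformation, the point is that a single configuration of saddle type and its rotations reach the whole open triangle.

\subsection{Proof of Theorem \ref{thm:flex}}
\emph{Step 1: The configuration.} Take $H=E_1$, $T=E_2$, $Z=\diag(1,-1)$ and
\[
\begin{aligned}
S_1&=I,&\qquad S_2&=E_0+\sqrt3I,&\qquad S_3&=E_0-\sqrt3I,\\
p_1&=(1,-\sqrt3),&p_2&=\tfrac12(-1,\mu),&p_3&=-\tfrac12(1,\mu^{-1}).
\end{aligned}
\]
By Lemma \ref{lem:geo} (iii) this is a configuration of type (S), with $\sigma_1=2\sqrt3$, $\sigma_2=\mu/2$ and $\sigma_3=-1/(2\mu)$. In terms of the $\beta_k$ we have
\begin{equation}\label{eq:beta}
\gamma=\Big(\frac{\beta_1}{2\sqrt3},\ \frac{2\beta_2}\mu,\ -2\mu\beta_3\Big),\qquad\beta_0=4\beta_2\beta_3+\frac{\beta_1}{\sqrt3}\Big(\mu\beta_3-\frac{\beta_2}\mu\Big).
\end{equation}

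\emph{Step 2: The weight.} Write $e(M)=\sum\lambda_jE_j$ with $\lambda_j>0$ and $\sum\lambda_j=1$. After a rotation we may assume $\lambda_0\ge\lambda_1,\lambda_2$. For small $\alpha>0$ let $\lambda_j':=\lambda_j-\alpha$ and
\[
\beta_1:=3\alpha/\lambda_2',\qquad s:=\lambda_0'/\lambda_2'\ge1,\qquad\beta_3:=s-\beta_2 .
\]
At $\beta_2=s/2$, formula \eqref{eq:beta} gives $\beta_0>s^2\ge\lambda_1'/\lambda_2'$. At $\beta_2=0$ it gives $\beta_0=O(\alpha)$. So for small $\alpha$ there is $\beta_2\in(0,s/2)$ with $\beta_0=\lambda_1'/\lambda_2'$. As $\beta_3\ge\max\{\beta_2,\frac12\}$ and $\beta_1=O(\alpha)$, the vector $\gamma$ is a weight. The denominator in \eqref{eq:N} is $1/\lambda_2'$. Hence $N$ is symmetric with trace-free part $\sum\lambda_j'E_j=e(M)$, where we used $\sum E_j=0$.

\emph{Step 3: Filling the austenite.} Let $v$ be given by Proposition \ref{prop:five}. Its gradient lies in $K+\R I$ except on the cells with gradient $S_1=I$. These are parallelograms with sides parallel to $(1,\pm\sqrt3)$. On each of them we add the function from Lemma \ref{lem:star}. This produces a solution $\tilde v$ of \eqref{eq:v} with $\exp|\nabla\tilde v|\in L^1(\Omega)$. By Proposition \ref{prop:five} (i) and (iii),
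\[
|\tilde v(x)-Nx|\le C\rho(x),\qquad|D\nabla\tilde v|\big(B_{\rho(x)/2}(x)\big)\le C\rho(x),
\]
with $C$ independent of $h_0$. We choose $h_0\le\eta/C$. Integrating the second bound against $\rho^{-2}\,dx$ yields
\[
|D\nabla\tilde v|(\{d>\delta\})\le C\int_{\{d>\delta/2\}}\frac{dx}{\rho(x)}\le C|\log\delta|,
\]
because $|\{0<d<r\}|\le Cr$ in a Lipschitz domain. Returning to the variable $u$ completes the proof.\qed

\begin{rmk}\label{rmk:Wsp}
By Jensen's inequality, the exponential integrability gives
\begin{equation}\label{eq:strip}
\int_{\{0<d<\delta\}}|\nabla u|\,dx\le C\delta|\log\delta|\qquad\text{for small }\delta .
\end{equation}
With \eqref{eq:log} this yields $\|\nabla u(\cdot+y)-\nabla u\|_{L^1}\le C|y|\,\big|\log|y|\big|$ for small $y$. Interpolating with $L^q$ for large $q$, we obtain $\nabla u-M\in W^{s,p}(\R^2)$ whenever $s>0$, $p\geq1$ and $sp<1$.
\end{rmk}

\subsection{Proof of Theorem \ref{thm:scal}}
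It suffices to consider small $\eps$. Let $u$ be as in Theorem \ref{thm:flex}. Choose a cut-off function $\zeta$ with $\zeta=0$ on $\{d<2\eps\}$, $\zeta=1$ on $\{d>3\eps\}$ and $|\nabla^k\zeta|\le C\eps^{-k}$ for $k\le2$. Put $u_\eps:=Mx+\zeta(u-Mx)$. Since $|u-Mx|\le Cd$, the strain of $u_\eps$ is bounded, and it lies in $K$ on $\{d>3\eps\}$. The elastic energy is thus at most $C\eps$. By the product rule, \eqref{eq:log} and \eqref{eq:strip}, we have $|D\nabla u_\eps|(\Omega)\le C|\log\eps|$. This proves the upper bound.

For the lower bound we use \cite[Theorem 2]{GRTZ}, which contains the following statement. Let $\tilde K$ be a compact set of symmetric matrices. Let $\Gamma\subset\p\Omega$ be a relatively open $C^3$ arc whose tangent satisfies $\tau\cdot A\tau\ne0$ on $\overline\Gamma$ for all $A\in\tilde K$. Then every $w\in W^{1,2}(\Omega;\R^2)$ vanishing on $\Gamma$ obeys
\[
\int_\Omega\dist^2(e(\nabla w),\tilde K)\,dx+\eps|D\nabla w|(\Omega)\ge c\min\{1,\eps(|\log\eps|+1)\}.
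\]
We apply this with $\tilde K=K-e(M)$ and $w=u-Mx$. At most six directions violate the condition on $\tau$, and every direction is tangent to $\p\Omega$ somewhere. So a suitable arc exists.\qed

\subsection{Proof of Theorem \ref{thm:nl}}
Write $U_k=R^{(k)}U_1(R^{(k)})^T$ with $R^{(k)}\in SO(2)$. One eigenvalue of $U_1$ is smaller and one is larger than $1$. Hence there are unit vectors $p,q$ with $p\times q>0$ and $|U_1p|=|U_1q|=1$. Choose $S\in SO(2)U_1$ with $Sq=q$, and $T\in SO(2)$ with $Sp=Tp$. Then $T\ne I$, since otherwise $S=I$. Set
\[
H:=I,\qquad S_k:=R^{(k)}S(R^{(k)})^T\in SO(2)U_k,
\]
and let $Z$ be the rotation with $Zp=q$. As the $U_k$ are distinct, the vectors $R^{(k)}p$ are pairwise non-parallel. After relabelling, they have multiples $p_k$ with $\sum p_k=0$ and $p_1\times p_2=1$. Planar rotations commute, so we obtain a configuration of type (C).

Proposition \ref{prop:five} now provides the required map for $M=N$ and every $\gamma\in(0,\infty)^3$. All five gradients have determinant one, hence so does $N$. Since $T-H$ and $Z$ are invertible, the continuous map $\gamma\mapsto N$ is injective. By invariance of domain its image $\mathcal O$ is open in the three-dimensional manifold $SL(2)$.\qed

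\section{Rigidity}\label{sec:rig}

Throughout this section $v$ solves \eqref{eq:v}, and the trace-free part of $\nabla v$ belongs to $BV_{loc}(\Omega)$. We first show that $\nabla v$ takes values in a discrete set, which already gives Theorem \ref{thm:rig} (ii). For part (i) we then analyse the interfaces in the interior (Section \ref{sec:lines}) and near the boundary (Section \ref{sec:bdry}).

\subsection{Reduction to states}
Write $\nabla v=E+\omega I$ with $E\in K$, and let $J$ be the jump set of $E$. Since $\nabla v$ is curl-free, the derivatives of $\omega$ are linear combinations of those of $E$. Thus $\omega\in BV_{loc}(\Omega)$, and $D\omega$ is concentrated on $J$. The jumps of $\nabla v$ have rank one and annihilate the tangent of $J$. By Lemma \ref{lem:geo} (i), $\omega$ jumps by $\pm\sqrt3$, so $\exp(2\pi i\omega/\sqrt3)$ is constant by the chain rule. After subtracting a multiple of $x$ from $v$, we may therefore assume that
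\[
\nabla v(x)=G(j(x),t(x))\qquad\text{a.e. in }\Omega .
\]
At $\mathcal H^1$-a.e. point of $J$, the two traces are states $(j,t)$ and $(j+\sigma,t+1)$, and the tangent is the one from Lemma \ref{lem:geo} (ii). We split $J=J_a\cup J_b$ according to whether $\sigma=1$ or $\sigma=-1$.

Call a state \emph{compatible} if $\det(G(j,t)-N)=0$. The kernel of $G(j,t)-N$ is then a line.

\begin{lem}\label{lem:comp}
Suppose that $\mathcal H^1$-a.e. tangent of $\p\Omega$ lies in the kernel of $G(j,t)-N$ for some state. Let $\rho_j:=|E_j-e(M)|$. Then one of the following holds.
\begin{itemize}
\item[(a)] There are exactly two compatible states, $(j,t)$ and $(j+3,t+1)$, and $\rho_j=\sqrt3/2$.
\item[(b)] There are two or three compatible states. They belong to different wells and have the same $t$ and the same $\rho_j$.
\end{itemize}
\end{lem}

\begin{proof}
A closed curve has at least two tangent directions, so there are at least two compatible states. By \eqref{eq:det}, compatibility means $\sqrt3\,t-\omega_N=\pm\rho_j$. Inside the triangle we have $0<\rho_j<\sqrt3<\rho_i+\rho_j$ for different wells $E_i,E_j$. Hence $\pm\rho_i\pm\rho_j$ lies in $\sqrt3\,\Z$ only if it is zero. Two compatible states of different wells therefore have the same $t$ and $\rho_i=\rho_j$. Two compatible states of the same well have $|t-t'|=1$ and $2\rho_j=\sqrt3$. In the latter case a third state, of another well, would need to have both values of $t$, which is impossible.
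\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rig} (ii)]
Here $\nabla v\in BV(\Omega)$. Its inner trace on $\p\Omega$ takes values in the closed set of the matrices $G(j,t)$. Since $v=Nx$ outside $\Omega$, the trace agrees with $N$ on the tangent of $\p\Omega$. The claim follows from Lemma \ref{lem:comp}.
\end{proof}

\subsection{Conservation laws and the structure of the interfaces}\label{sec:lines}
From now on we assume that $\Omega$ is simply connected and that $|t|\le t_*$ for some integer $t_*\ge1$. We aim at a contradiction.

By \eqref{eq:F}, the jumps of $F(j,t)$ annihilate the tangent of $J$. This field is therefore curl-free, and there is a Lipschitz map $\Phi:\overline\Omega\to\R^2$ with
\[
\nabla\Phi=F(j,t),\qquad\det\nabla\Phi=1 .
\]
In particular $\Phi$ is quasiregular. By the Stoilow factorization \cite[Section 5.5]{AIM}, a planar quasiregular map is the composition of a quasiconformal homeomorphism with a holomorphic function. So $\Phi$ has positive local index everywhere, and the set $\Br$ of points of index at least two is discrete in $\Omega$. On $\Omega\setminus\Br$ the map $\Phi$ is locally bi-Lipschitz.

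\begin{lem}\label{lem:lift}
Near each point of $\Omega\setminus\Br$ there are integer-valued $BV$ functions $a,b$ with $t=a+b$ and $j\equiv a-b\pmod 6$, such that $a$ jumps by $\pm1$ on $J_a$, $b$ jumps by $\pm1$ on $J_b$, and there are no other jumps.
\end{lem}

\begin{proof}
We work in a square on which $\Phi$ is injective. Along the boundary $\Gamma$ of almost every axis-parallel rectangle, the state has finitely many jumps. We make $F(j,t)$ continuous along $\Gamma$ by inserting the straight segment between the two values at each jump. These segments have rank one, so we obtain a loop in $SL(2)$.

The curve $\Phi(\Gamma)$ is a positively oriented simple polygon. By Hopf's Umlaufsatz its tangent $F\Gamma'$ turns exactly once, as does $\Gamma'$. Hence the loop is contractible in $SL(2)$, and its first row has winding number zero. The first row is $\mu^tR_{\pi j/3}e_1$, and it turns by $\pm\pi/3$ whenever $j$ changes by $\pm1$. So the increments $\pm1$ of $j$ along $\Gamma$ sum to zero.

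Consider the vector measure $[j]\,\nu_J\,\mathcal H^1|_J$, where $[j]\in\{\pm1\}$ is the increment in the direction of the normal $\nu_J$. We have shown that its circulation vanishes around almost every rectangle. By mollification it is curl-free, so it is the derivative of some $m\in BV$. The function $e^{i\pi(m-j)/3}$ has no derivative. After adding a constant, $m$ is thus an integer with $m\equiv j\pmod6$. We set $a:=(t+m)/2$ and $b:=(t-m)/2$.
\end{proof}

The pair $(a,b)$ takes values in $\Sigma:=\{(a,b)\in\Z^2:|a+b|\le t_*\}$, which we view as a subgraph of $\Z^2$. We use $y=\Phi(x)$ as local coordinates. By \eqref{eq:F}, an interface between the levels $t$ and $t+1$ then has slope $-\sigma\mu^{-2t-1}$. For bounded $P,V:\Sigma\to\R$, the form $V(a,b)\,dy_1+P(a,b)\,dy_2$ is therefore closed if the increments along each edge of $\Sigma$ from level $t$ to level $t+1$ satisfy
\begin{equation}\label{eq:ent}
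[V]=\sigma\mu^{-2t-1}[P].
\end{equation}
Here $\sigma=1$ if $a$ increases and $\sigma=-1$ if $b$ increases. We call such a pair an \emph{entropy}.

\begin{lem}\label{lem:ent}
For each $k\in\Z$ there is an entropy which vanishes for $a\le k$, with $P\ge0$ everywhere and $P>0$ for $a=k+1$. There is also an entropy which vanishes for $a>k$, with $P\ge0$ everywhere and $P>0$ for $a=k$. The same holds with $b$ in place of $a$.
\end{lem}

\begin{proof}
Write $P=\mu^{a+b}p$. Using $\mu+\mu^{-1}=4$, one checks that the increments \eqref{eq:ent} close up around a unit square if and only if
\begin{equation}\label{eq:rec}
p(a+1,b+1)-2p(a+1,b)-2p(a,b+1)+p(a,b)=0 .
\end{equation}
Let $p_0(m,n)$ be the coefficient of $X^mY^n$ in
\[
\frac1{1-2X-2Y+XY}=\sum_{i\ge0}\frac{(3XY)^i}{(1-2X)^{i+1}(1-2Y)^{i+1}} .
\]
It is positive for $m,n\ge0$ and zero otherwise. It satisfies \eqref{eq:rec} on every square except the one with upper right corner $(0,0)$.

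Take $p(a,b):=p_0(a-k-1,b-b_0)$ with $k+1+b_0<-t_*$. Then \eqref{eq:rec} holds on all squares contained in $\Sigma$. These generate the cycles of $\Sigma$, so \eqref{eq:ent} defines $V$ up to a constant. On each of the connected sets $\Sigma\cap\{a\le k\}$ and $\Sigma\cap\{b<b_0\}$ we have $P=0$, and $V$ is constant. Only finitely many points of $\Sigma$ remain, so $P$ and $V$ are bounded. We normalize $V=0$ on the first set.

For the second entropy take $p(a,b):=p_0(k-a,b_1-b)$ with $k+b_1>t_*$. Exchanging $a$ and $b$ only changes the sign of $V$.
\end{proof}

\begin{prop}[Interfaces do not end]\label{prop:lines}
Up to $\mathcal H^1$-null sets, $J_a$ and $J_b$ are unions of countably many simple curves in $\Omega\setminus\Br$, called \emph{$a$-lines} and \emph{$b$-lines}, with the following properties.
\begin{itemize}
\item[(i)] Distinct lines intersect in $\mathcal H^1$-null sets. Each line has finite length, and both of its end points lie in $\p\Omega\cup\Br$.
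\item[(ii)] Along a suitably oriented line, the arc length derivative of $\Phi$ is a.e. of the form $(\xi_1,-\xi_2)$ for an $a$-line and $(\xi_1,\xi_2)$ for a $b$-line, with $\xi_1,\xi_2\ge c>0$.
\item[(iii)] In an open subset of $\Omega\setminus\Br$ which meets no $a$-line, the $b$-lines are locally straight, and vice versa.
\end{itemize}
\end{prop}

\begin{proof}
We argue for $a$ and work in the coordinates $y$, in a small open disc $U$.

\emph{Step 1: Monotone arcs.} By \cite{ACMM}, the indicator function of a bounded planar set of finite perimeter is a countable sum $\sum_i\pm\chi_{U_i}$, where the $U_i$ are Jordan domains whose boundary lengths add up to the perimeter. We apply this to $\{a>k\}\cap U$. Let $\Gamma$ be a component of $\p U_i\cap U$. There is no cancellation in the sum. Hence, $\mathcal H^1$-a.e. on $\Gamma$, we have $a=k+1$ on one fixed side and $a=k$ on the other.

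We claim that $\Gamma$ is an arc on which $y_1$ is monotone. Otherwise $\Gamma$ has a subarc whose ends lie on a line $\{y_1=s\}$ and which otherwise lies in one of the open half-planes bounded by this line. Together with a segment, the subarc bounds a Jordan domain $D\subset U$. Suppose that $a=k+1$ on the inner side of the subarc, and take the first entropy of Lemma \ref{lem:ent}. In the opposite case take the second one.

The form $V\,dy_1+P\,dy_2$ is closed, and its outer trace on the subarc vanishes. So the tangential part of its inner trace vanishes too. Consequently $\p_1(\chi_DP)=\p_2(\chi_DV)$ in the open half-plane. Thus $\int\chi_DP\,dy_2$ is independent of $y_1$ there, and it is zero since $D$ is bounded. But $P\ge0$, and $P>0$ on a subset of $D$ of positive measure. This contradiction proves the claim.

The slope of $\Gamma$ is a.e. one of finitely many negative numbers. So $\Gamma$ is a Lipschitz graph over $y_1$ with both ends on $\p U$.

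\emph{Step 2: Continuation.} The arcs from Step 1, for all $k$, overlap in null sets and have finite total length. Hence only finitely many of them meet a given compact subset of $U$. Near a point, the arcs with a given $k$ are graphs of finitely many Lipschitz functions, which we rearrange pointwise in increasing order. The resulting germs are determined by the set where $a$ jumps between $k$ and $k+1$. The function $a$ is unique up to a constant, so the germs obtained from different discs fit together. We define the $a$-lines as their maximal continuations.

Property (ii) follows from \eqref{eq:F} and $|t|\le t_*$. In particular the bounded function $\Phi_1$ increases at a definite rate along a line, so lines are simple and have finite length. A line can be continued through every point of $\Omega\setminus\Br$, which gives (i). There are countably many lines because $\mathcal H^1|_J$ is locally finite. Finally, the index $k$ is constant along an $a$-line. Where $b$ is constant as well, the two adjacent states are fixed, and so is the tangent. This proves (iii).
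\end{proof}

\subsection{Behaviour at the boundary}\label{sec:bdry}
At $\mathcal H^1$-a.e. point of $\p\Omega$, both $\p\Omega$ and $\Phi|_{\p\Omega}$ are differentiable and no line ends. We fix such a point, move it to the origin, and assume $\Phi(0)=0$. Let $\tau$ be the unit tangent, $\nu$ the inner normal, and $\xi:=\p_\tau\Phi(0)$. Put
\[
\Gamma_\eta:=\{x:x\cdot\nu>\eta|x|\}.
\]
We call a set \emph{thin} if for every $\eta>0$ it is disjoint from $\Gamma_\eta\cap B_r(0)$ for some $r>0$. The set $\R^2\setminus\Omega$ is thin. Finite unions and closures of thin sets are thin.

\begin{lem}\label{lem:thin}
We have $\xi\ne0$, and $\Br$ is thin.
\end{lem}

\begin{proof}
We flatten the boundary by an area-preserving bi-Lipschitz shear. This preserves nontangential approach and only rescales $\xi$. So we may assume that $\Omega=\{x_2>0\}$ near $0$ and $\tau=e_1$. Extend $\Phi$ by $\Phi(x):=\Phi(x_1,0)+x_2\xi^\perp$ for $x_2<0$.

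Let $f$ be any locally uniform limit of maps $\Phi(r_n\,\cdot)/r_n$ with $r_n\to0$. It is Lipschitz and equals $x_1\xi+x_2\xi^\perp$ for $x_2\le0$. By weak continuity of the determinant, $\det\nabla f=1$ for $x_2>0$. Hence $f$ is quasiregular and non-constant. Its fibres are therefore discrete, which shows $\xi\ne0$. Write $f=\mathcal P\circ h$, where $h$ is a quasiconformal homeomorphism of the plane fixing $0$ and $\mathcal P$ is entire. The inverse of $h$ grows at most polynomially and $|f(x)|\le C|x|$. So $\mathcal P$ is a polynomial.

Near $0$, all other zeros of $\Phi$ lie in $\{x_2>0\}$. They are isolated and have positive index. Let $n(r)$ be the winding number of $\Phi$ on $\p B_r(0)$, which is defined for all but countably many small $r$. For $r'<r$, the difference $n(r)-n(r')$ is at least the number of zeros in the annulus between the two circles. Comparison with a limit $f$ shows that $n(r')\ge1$ along a sequence $r'\to0$. Hence $\Phi$ has only finitely many zeros near $0$.

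By stability of the degree, no limit $f$ has a zero in $\{x_2>0\}$. So $0$ is the only zero of $f$, the polynomial $\mathcal P$ is a monomial, and $f$ is locally injective away from $0$.

Now suppose that points $x_n\in\Br\cap\Gamma_\eta$ tend to $0$. We blow up with $r_n=|x_n|$, and may assume that $x_n/r_n\to x^*\in\{x_2>0\}$. The limit $f$ has degree one on a small disc around $x^*$. For large $n$ so do the rescaled maps, with respect to their value at $x_n/r_n$. This is impossible at a point of index at least two.
\end{proof}

\begin{lem}\label{lem:trace}
There is a state with $G(j,t)\tau=N\tau$ and $F(j,t)\tau=\xi$.
\end{lem}

\begin{proof}
\emph{Step 1: Transversal lines escape.} Let $Y$ be a closed thin set containing $\Br$ and $\R^2\setminus\Omega$. Let $s$ be a Lipschitz function on $\overline\Omega$ with
\begin{equation}\label{eq:s}
|s(x)|\le C|x\cdot\nu|+o(|x|)\qquad\text{as }x\to0 .
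\end{equation}
Let $\mathcal L$ be a family of maximal subarcs of lines in $\R^2\setminus Y$, along each of which $s$ is monotone with speed at least $c>0$. We claim that $\bigcup\mathcal L$ is thin.

Otherwise there are points $x_n\in\Gamma_\eta$ on these arcs with $x_n\to0$. Starting at $x_n$, we follow the arc by arc length $\ell$ in a direction in which $|s|$ increases. Then $|s(x(\ell))|\ge c\ell$. For $\ell\le\eta|x_n|/2$ we have
\[
x(\ell)\cdot\nu\ge\eta|x_n|/2\ge\eta|x(\ell)|/4 .
\]
For larger $\ell$ we have $|x(\ell)|\le(1+2/\eta)\ell$. So \eqref{eq:s} and continuity give $x(\ell)\cdot\nu\ge c'\ell$ as long as $\ell\le\ell_0$. Here $c'$ and $\ell_0$ do not depend on $n$.

Thus the arcs stay in a fixed cone $\Gamma_{\eta'}$. If $\ell_0$ is small, they do not reach $Y$ and can be followed up to $\ell=\ell_0$. Their portions $\ell\in[\ell_0/2,\ell_0]$ lie in a fixed compact subset of $\Omega$, in which $J$ has finite length. By Proposition \ref{prop:lines} (i), only finitely many different lines occur. One of them contains infinitely many $x_n$, so it ends at $0$. This contradicts the choice of the boundary point.

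\emph{Step 2: One family is thin.} Let $Y:=\Br\cup(\R^2\setminus\Omega)$ and $s:=\xi\times\Phi$. On $\p\Omega$ we have $s=o(|x|)$, which implies \eqref{eq:s}. Suppose that the two components of $\xi\neq0$ do not have opposite signs. By Proposition \ref{prop:lines} (ii), $s$ is then monotone with a definite speed along all $a$-lines, and by Step 1 their union is thin. If the signs are opposite, the same holds for the $b$-lines.

\emph{Step 3: The other family.} Add the closure of this thin union to $Y$. Outside $Y$, the lines of the other family consist of straight segments, with directions in a finite set. We apply Step 1 with $s(x):=x\cdot\nu$ to the segments which are not parallel to $\tau$. It follows that for every $\eta$ there is $r>0$ such that all interfaces in $\Gamma_\eta\cap B_r(0)$ are parallel to $\tau$.

In these convex sets, $\nabla v\,\tau$ and $\nabla\Phi\,\tau$ have no jumps and are therefore constant. The constants are $G(j,t)\tau$ and $F(j,t)\tau$, where $(j,t)$ is any state which occurs in $\Gamma_{1/2}$ arbitrarily close to $0$. Compare the increments of $v$ and $\Phi$ between the points $r(\pm\tau+2\eta\nu)$ with their boundary values, and let $r\to0$. This gives
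\[
|G(j,t)\tau-N\tau|+|F(j,t)\tau-\xi|\le C\eta
\]
for all small $\eta$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:rig} (i)}
By Lemma \ref{lem:trace}, Lemma \ref{lem:comp} applies. Moreover, at a.e. boundary point the tangential derivative of $\Phi$ is that of a compatible state. We show that this contradicts $\int_\Omega\det\nabla\Phi\,dx=|\Omega|$, recalling that this integral depends only on the boundary values of $\Phi$.

Suppose first that there are exactly two compatible states. Their kernels $\tau_1,\tau_2$ are then the two tangent directions of $\p\Omega$. Let $F_1,F_2$ be their values of $F$, and define $\bar F$ by $\bar F\tau_i=F_i\tau_i$. Then $\Phi-\bar Fx$ is constant on the connected curve $\p\Omega$. Hence $\det\bar F=1$.

In case (a), $\tau_1$ and $\tau_2$ are eigenvectors of the symmetric matrix $N-G(j,t)$ with eigenvalues $0$ and $\sqrt3$. So we may take $\tau_2=\tau_1^\perp$. With $A:=\diag(\mu,\mu^{-1})$ and $R:=R_{-\pi j/3}$ we have $F_1=A^tR$ and $F_2=-A^{t+1}R$. This gives the contradiction
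\[
\det\bar F=-R\tau_2\cdot AR\tau_2<0 .
\]

In case (b) with two states, we rotate and subtract a multiple of $x$ from $v$ so that the states are $(4,0)$ and $(2,0)$, that is, $E_1$ and $E_2$. By Lemma \ref{lem:geo} (iii) we have $N=S(\tan\vartheta)$, $\tau_1=R_\vartheta e_1$ and $\tau_2=R_{-\vartheta}e_1$ for some $\vartheta$. Since $F_1=R_{2\pi/3}$ and $F_2=R_{-2\pi/3}$,
\[
\det\bar F=\frac{\sin(2\vartheta+4\pi/3)}{\sin2\vartheta}.
\]
This equals $1$ only if $\tan\vartheta\in\{\mu,-1/\mu\}$. Then $N=E_0\pm\sqrt3I$, which contradicts $e(M)\in\intconv(K)$.

If there are three compatible states, then $e(M)=0$, and we may assume $t=0$ and $N=\pm I$. The kernel of $E_j-N$ is spanned by $R_{\pi j/3}e_1$ if $N=I$, and by $R_{\pi j/3}e_2$ if $N=-I$. The matrix $F(j,0)$ maps this vector to $e_1$ or $e_2$, respectively, for all three states. So one component of $\Phi$ is constant on $\p\Omega$, and $\int_\Omega\det\nabla\Phi\,dx=0$. This last contradiction completes the proof.\qed

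\end{document}
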